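# Exact Global Quantum Discord from the excitation probabilities of a cavity QED network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on three coupled cavities has suggested that the Global Quantum Discord (GQD) is largest when an excitation is shared equally. We determine the GQD exactly for a pure state of one excitation in any number $N$ of cavities, provided that no cavity is excited with probability above $1/2$. It equals the Shannon entropy of the excitation probabilities. The maximum over all such states, with or without that restriction, is $\ln N$ and is reached only at equal sharing. We obtain the same formula for the relative entropy of discord of every generalized W state, which proves a conjecture of Parashar and Rana. The formula for the GQD survives weak losses and fails for strong ones. For equal sharing among an even number of cavities, we reduce the problem to one angle at every loss.

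## I. Introduction

Quantum discord [1] detects nonclassical correlations that entanglement misses. Two of its multipartite extensions are the *Global Quantum Discord* (GQD) of Rulli and Sarandy [2] and the *relative entropy of discord* [3]. For pure states, the latter is the smallest entropy of a measurement in a product basis [4]. Both require a nonconvex minimization over all local bases, and closed expressions are rare. Xu obtained the GQD of two $N$-qubit families whose marginals are maximally mixed [5].

Coto and Orszag [6] studied the GQD of three coupled cavities. They observed numerically that it peaks when the three excitation probabilities coincide, and proposed to locate the peak by measuring these probabilities. The states produced by one excitation are generalized W states, for which the minimization has remained open. Chernyavskiy found numerically that their minimal measurement entropy is the entropy of their weights [7]. Parashar and Rana conjectured the value $\ln N$ for the symmetric W state [8]; see also Ref. [9] for the GQD. In 2025, Rossetti, Mancini, Winter and Schindler confirmed this value numerically and reported that they had no analytical proof [10]. They also showed that adaptive measurements give a smaller entropy, so a proof must use the fact that the local bases are fixed in advance.

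Here we solve this minimization, with no symmetry assumed for the measurements. We first turn it into an inequality for sums of independent random variables. For the GQD we then combine a Fourier representation with the inequality of arithmetic and geometric means. This device is due to Haagerup, who used it for the Khintchine inequality [11]; see Ref. [12] for later uses. The reduction and the entropy estimates are, to our knowledge, new.

Section II introduces the network and its states, and Section III recalls the two discords. Section IV states and proves the results and applies them to three cavities. Section V contains the conclusions and the cases left open.

## II. The Model

We consider $N\ge2$ cavities in the photon blockade regime. Each is a two-level system with ground state $|G\rangle$ and polariton state $|E\rangle$, as in Ref. [6]. With $L_j=|G\rangle_j\langle E|$, the Hamiltonian is

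$$
\hat H=\omega_0\sum_j L_j^\dagger L_j+\sum_{i\ne j}J_{ij}L_i^\dagger L_j .
$$

Each cavity decays into its own reservoir at zero temperature, with a Lindblad operator proportional to $L_j$. We start from a pure state with one excitation. The evolution without jumps keeps the state pure and in that sector, and any jump leads to the vacuum. Hence at all times

$$
\rho=|\psi\rangle\langle\psi|+c\,|G\cdots G\rangle\langle G\cdots G|,\qquad 
|\psi\rangle=\sum_{j=1}^N a_j\,|G\cdots E_j\cdots G\rangle . \tag{1}
$$

The excitation probabilities are $P_j=|a_j|^2$. The survival probability is $\eta=\sum_jP_j$, and $c=1-\eta$. We write $P_*=\max_jP_j$.

If all polaritons decay at the same rate $\gamma$, then $\eta=e^{-\gamma t}$ and $|\psi\rangle/\sqrt\eta$ evolves unitarily. The microscopic master equation of Ref. [6] gives the same state when its rates are equal and independent of frequency.

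## III. Global Quantum Discord

Logarithms are natural. We use

$$
f(x)=x\ln x,\qquad h(x)=-f(x)-f(1-x),\qquad g(x)=f(1+x)-f(x).
$$

Let $\Pi$ be a choice of one orthonormal basis per cavity, and let $X=(X_1,\dots,X_N)$ be the measurement outcomes. Denote Shannon entropy by $H$ and von Neumann entropy by $S$. The definitions of Refs. [2,3] read

$$
GQD=\min_\Pi \mathcal G_\Pi,\qquad 
\mathcal G_\Pi=H(X)-S(\rho)-\sum_j\big[H(X_j)-S(\rho_j)\big],
$$

$$
D_{\rm rel}=\min_\Pi H(X)-S(\rho).
$$

For the state (1), $S(\rho)=h(\eta)$ and $S(\rho_j)=h(P_j)$. Each bracket in $\mathcal G_\Pi$ is nonnegative. Choosing the excitation basis $\{|G\rangle,|E\rangle\}$ in every cavity therefore gives

$$
GQD\le D_{\rm rel}\le\mathcal H,\qquad \mathcal H=-\sum_jP_j\ln\frac{P_j}{\eta}\le\eta\ln N. \tag{2}
$$

For $\eta>0$, the last inequality is an equality only when all the $P_j$ are equal. The problem is to decide whether some other basis goes below $\mathcal H$.

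## IV. Results

We prove three statements about the state (1).

**Result 1.** *If $c=0$ and $P_*\le1/2$, then*

$$
GQD=-\sum_jP_j\ln P_j .
$$

*If $P_*<1/2$, the excitation basis is the only optimal basis in each cavity with $P_j>0$. Among all pure single-excitation states, the GQD has maximum $\ln N$, attained exactly when all the $P_j$ are equal.*

**Result 2.** *If $c=0$, with arbitrary $P_j$, or if $c\ge P_*$, then $D_{\rm rel}=\mathcal H$.*

**Result 3.** *Let $0<c<1$.*

*(a) If $\eta-2P_*\ge 11\,c\ln(4/c)$, then $GQD=D_{\rm rel}=\mathcal H$.*

*(b) If $P_*\le\eta/2$, then $\mathcal H-h(\eta)\le GQD\le\mathcal H$.*

*(c) If $N$ is even and all the $P_j$ are equal, the GQD is given by the one-variable formula (17).*

*(d) If all the $P_j$ are equal and $\eta$ is small enough, then $GQD<\mathcal H$.*

### Local measurements as independent random variables

Cavities with $P_j=0$ are uncorrelated with the others and can be dropped. For a basis $\{|x\rangle\}$ of cavity $j$, put $\mu_j(x)=|\langle x|G\rangle|^2$. Call its two values $\lambda_j\le1/2$ and $1-\lambda_j$. The excitation basis has $\lambda_j=0$. We assume $\lambda_j>0$, since the bounds on $\mathcal G_\Pi$ and $H(X)$ extend to $\lambda_j=0$ by continuity.

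Define

$$
Y_j(x)=a_j\frac{\langle x|E\rangle}{\langle x|G\rangle},\qquad Z=\sum_jY_j ,
$$

and let $\mathbb E$ be the expectation under $\mu=\prod_j\mu_j$. The $Y_j$ are independent. Completeness of the basis gives $\mathbb EY_j=0$ and $\mathbb E|Y_j|^2=P_j$. As $Y_j$ takes two values, it has the form

$$
Y_j=e^{i\theta_j}d_j(B_j-\lambda_j),\qquad d_j^2=P_j/\sigma_j,\qquad \sigma_j=\lambda_j(1-\lambda_j),
$$

where $B_j$ equals $1$ with probability $\lambda_j$ and $0$ otherwise. Rotating the basis about the excitation axis sets $\theta_j$ to any desired value. We omit the index $j$ when discussing a single cavity.

The outcomes have joint distribution $\mu\,(c+|Z|^2)$ and marginals $\mu_j\,(1-P_j+|Y_j|^2)$. For a complex random variable $V$ and $w\ge0$, set

$$
F_w(V)=\mathbb Ef(w+|V|^2)-f(w).
$$

Since $P+|Y|^2=P/\mu$, we have

$$
F_P(Y)=P\ln d^2,\qquad \partial_wF_w(Y)=\mathbb E\ln\Big(1+\frac{|Y|^2}{w}\Big),\qquad \partial_wF_w(Y)\big|_{w=P}=h(\lambda). \tag{3}
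$$

In particular, $F_w(Y)$ is increasing and concave in $w$.

The terms containing $\ln\mu_j$ cancel in $H(X)-\sum_jH(X_j)$. This gives

$$
\mathcal G_\Pi-\mathcal H=\sum_jF_{1-P_j}(Y_j)-F_c(Z). \tag{4}
$$

In $H(X)$ alone, each cavity contributes $-\mathbb E(1-P+|Y|^2)\ln\mu=(1-2P)h(\lambda)-P\ln\sigma$. Hence

$$
H(X)-S(\rho)-\mathcal H=\sum_j\big[F_{P_j}(Y_j)+(1-2P_j)h(\lambda_j)\big]-F_c(Z). \tag{5}
$$

**A lower bound for one cavity.** For $0\le y\le1-P$,

$$
F_{P+y}(Y)\ge P\ln(d^2+\ell y),\qquad \ell=\max\{e,\ \ln(1+d^2)\}. \tag{6}
$$

To see this, let $r$ be uniform on $[0,1]$, give $Y$ the probability weights $\mu|Y|^2/P$, and denote the resulting average by a bar. With $A=P+r|Y|^2$, integration of $f'$ gives

$$
F_{P+y}(Y)=P\,\big[1+\overline{\ln(y+A)}\big].
$$

The derivative of $\exp\overline{\ln(y+A)}$ in $y$ is the product of this quantity with $\overline{(y+A)^{-1}}$. That product is at least $1$ by Jensen's inequality. Together with Eq. (3), this yields $\exp(F_{P+y}/P)\ge d^2+ey$.

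Next, $|Y|^2\le d^2$, so concavity of the logarithm gives $\partial_wF_w\ge(P/d^2)\ln(1+d^2)$ for $w\le1$. Integrating from $P$ to $P+y$ and using $e^x\ge1+x$, we find $\exp(F_{P+y}/P)\ge d^2+y\ln(1+d^2)$. This proves Eq. (6).

**A Fourier representation.** From $\ln x=\int_0^\infty(e^{-s}-e^{-xs})\,ds/s$ we obtain

$$
F_w(V)=\mathbb E|V|^2+\int_0^\infty\Big[e^{-s}\,\mathbb E|V|^2-e^{-ws}\,\frac{1-\mathbb Ee^{-s|V|^2}}{s}\Big]\frac{ds}{s}. \tag{7}
$$

Identify $\mathbb C$ with $\mathbb R^2$ and let $\chi_V(\xi)=\mathbb Ee^{i\xi\cdot V}$. If $\langle\cdot\rangle_s$ is the average over a centered Gaussian vector $\xi$ with covariance $2s\,\mathbb 1$, then $\mathbb Ee^{-s|V|^2}=\langle{\rm Re}\,\chi_V\rangle_s$. Define the positive linear functional

$$
\mathcal I_w[\varphi]=\int_0^\infty e^{-ws}\langle\varphi\rangle_s\frac{ds}{s^2}.
$$

Whenever real coefficients $\alpha_k$ satisfy $\sum_k\alpha_k\mathbb E|V_k|^2=0$, Eq. (7) gives

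$$
\sum_k\alpha_kF_w(V_k)=\mathcal I_w\Big[\sum_k\alpha_k({\rm Re}\,\chi_{V_k}-1)\Big]. \tag{8}
$$

Suppose $\varphi\ge0$ is an even function of a single component $x$ of $\xi$. Performing the integral over $s$ first, we get

$$
\mathcal I_0[\varphi]=4\int_0^\infty\varphi(x)\frac{dx}{x^3}. \tag{9}
$$

### The GQD of a pure shared excitation

Assume $P_*\le\eta/2$. We keep $c$ general for later use. Put

$$
n_j=\frac{\eta}{2P_j}\ge1,\qquad \kappa_j=4\sigma_j\le1,\qquad \tau_j=\eta-2P_j\ge0 .
$$

Writing $\chi_j=\chi_{Y_j}$, we have $|\chi_j|^2=1-\kappa_ju_j$. Here $u_j=\sin^2(d_j\xi_j/2)$, and $\xi_j$ is the component of $\xi$ along $e^{i\theta_j}$. Independence and the weighted inequality of arithmetic and geometric means give

$$
{\rm Re}\,\chi_Z\le\prod_j|\chi_j|\le\sum_j\frac{P_j}{\eta}\,|\chi_j|^{2n_j}.
$$

Inserting this into Eq. (7) separates the cavities:

$$
F_c(Z)\le\sum_j\frac{P_j}{\eta}\,\Phi_j(c),\qquad 
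\Phi(w)=\eta+\int_0^\infty\Big[\eta e^{-s}-e^{-ws}\,\frac{1-\langle|\chi|^{2n}\rangle_s}{s}\Big]\frac{ds}{s}. \tag{10}
$$

The integral converges because $1-\langle|\chi|^{2n}\rangle_s=\eta s+O(s^2)$. The central estimate is

$$
\Phi(0)\le\eta\ln\Big(d^2+\tfrac{12}{5}\,\tau\Big). \tag{11}
$$

To prove it, write

$$
|\chi|^{2n}=1-n\kappa u+R,\qquad R=n\kappa\int_0^u\big[1-(1-\kappa v)^{n-1}\big]dv\ge0 .
$$

We have $n\kappa d^2=2\eta$ and $\langle u\rangle_s=(1-e^{-sd^2})/2$. By Eq. (7), the value of $\Phi(0)$ with $R$ omitted is $\eta\ln d^2$. The remaining term is $\mathcal I_0[R]$. Using Eq. (9), rescaling $x$ by $d$ and exchanging the integrals, we obtain

$$
\frac{\Phi(0)}{\eta}=\ln d^2+\int_0^1\big[1-(1-\kappa v)^{n-1}\big]\,\Omega(v)\,dv,\qquad 
\Omega(v)=8\int_{\substack{x>0\\ \sin^2(x/2)>v}}\frac{dx}{x^3}. \tag{12}
$$

We claim that

$$
v\,\Omega(v)\le(1-v)^{1/3}. \tag{13}
$$

Put $v=\sin^2\vartheta$ with $0<\vartheta\le\pi/2$. Direct integration and the partial fraction expansion of $1/\sin^2\vartheta$ give

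$$
\Omega=\sum_{k\ge0}\Big[\frac1{(k\pi+\vartheta)^2}-\frac1{(k\pi+\pi-\vartheta)^2}\Big],\qquad
\frac1v=\sum_{k\ge0}\Big[\frac1{(k\pi+\vartheta)^2}+\frac1{(k\pi+\pi-\vartheta)^2}\Big].
$$

*Case $v\le3/4$.* The two series give $v\Omega=1-v\beta$, with $\beta=2\sum_{k\ge1}(k\pi-\vartheta)^{-2}$. All Taylor coefficients of $\beta$ are positive, and both $\vartheta$ and $\vartheta^2$ are at least $v$. Thus

$$
\beta\ge\frac13+\frac{4\zeta(3)}{\pi^3}\vartheta+\frac{\vartheta^2}{15}\ge\frac13+0.22\,v .
$$

The function $[1-(1-v)^{1/3}]/v$ also has positive Taylor coefficients, so it is convex. It equals $1/3$ at $v=0$ and is below $0.494$ at $v=3/4$, where $1/3+0.22v>0.498$. It therefore lies below $\beta$ on the whole interval, which is Eq. (13).

*Case $v\ge3/4$.* Put $\vartheta=\pi(1-y)/2$ with $0\le y\le1/3$. The ratio of the $k$th terms of the two series is $2y_k/(1+y_k^2)$, where $y_k=y/(2k+1)$. Hence $v\Omega\le2y/(1+y^2)$. Concavity of the sine gives $1-v=\sin^2(\pi y/2)\ge9y^2/4$. It remains to check that $32y\le9(1+y^2)^3$. This holds because $9+27y^2-32y\ge4/3$ on $[0,1/3]$.

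We return to Eq. (12). Bernoulli's inequality gives $1-\kappa v\ge(1-v)^\kappa$. Set $z=\kappa(n-1)=2\tau/d^2$ and substitute $1-v=e^{-s}$. By Eq. (13), the integral in Eq. (12) is at most

$$
\int_0^\infty(1-e^{-zs})\frac{e^{-5s/6}}{2\sinh(s/2)}\,ds\le\int_0^\infty(1-e^{-zs})\,e^{-5s/6}\,\frac{ds}{s}=\ln\Big(1+\frac{6z}{5}\Big).
$$

This proves Eq. (11).

Now take $c=0$ and apply Eq. (6) with $y=\tau_j=1-2P_j$. Equations (4), (10) and (11) give, for every product basis,

$$
\mathcal G_\Pi-\mathcal H\ \ge\ \sum_jP_j\ln\frac{P_j+e\,\sigma_j(1-2P_j)}{P_j+\frac{12}{5}\,\sigma_j(1-2P_j)}\ \ge\ 0, \tag{14}
$$

since $e>12/5$. If $P_*<1/2$, the sum vanishes only when every $\sigma_j$ is zero. Finally, equal sharing satisfies $P_*\le1/2$ and so attains $\ln N$, while Eq. (2) places every other distribution strictly below this value. Result 1 follows.

### The relative entropy of discord

Suppose first that $c\ge P_*$, and put $\varepsilon_j=1-\chi_j$. Since $|\chi_j|\le1$, telescoping the product twice gives

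$$
\Big|\chi_Z-1+\sum_j\varepsilon_j\Big|
=\Big|\sum_k\varepsilon_k\Big(1-\prod_{j<k}\chi_j\Big)\Big|
\le\sum_{j<k}|\varepsilon_j||\varepsilon_k|
\le\sum_j\frac{\eta-P_j}{2P_j}|\varepsilon_j|^2 .
$$

The last step uses $2|\varepsilon_j||\varepsilon_k|\le(P_k/P_j)|\varepsilon_j|^2+(P_j/P_k)|\varepsilon_k|^2$.

Let $Y'$ be an independent copy of $Y$. Then $|Y-Y'|$ equals $d$ with probability $2\sigma$ and is zero otherwise. Using $c\ge P$ and Eqs. (8) and (3), we find

$$
\mathcal I_c\big[|\varepsilon|^2\big]\le\mathcal I_P\big[|\varepsilon|^2\big]=F_P(Y-Y')-2F_P(Y)=2P\,g(\sigma).
$$

Moreover, $g(\sigma)\le h(\lambda)$. Indeed, the inequality $-\ln x\ge(1-x)+(1-x)^2/2$ on $(0,1]$ gives

$$
h(\lambda)+f(\sigma)=-\lambda^2\ln\lambda-(1-\lambda)^2\ln(1-\lambda)\ge\sigma+\sigma^2\ge f(1+\sigma).
$$

Applying Eq. (8) to $Z$ and the $Y_j$, we conclude that

$$
F_c(Z)\le\sum_j\big[F_c(Y_j)+(\eta-P_j)h(\lambda_j)\big].
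$$

By Eq. (3) and concavity, $F_c(Y)\le F_P(Y)+(c-P)h(\lambda)$. As $c+\eta=1$, the right-hand side of Eq. (5) is nonnegative. In other words,

$$
H(X)\ge-f(c)-\sum_jf(P_j)\qquad\text{whenever } c\ge P_* . \tag{15}
$$

This is Result 2 for $c\ge P_*$.

Now take a pure state with arbitrary probabilities, and discard a cavity whose probability is largest. The other cavities are left in a state of the form (1), with vacuum weight equal to that largest probability. Equation (15) applies to them. It shows that their outcomes alone have entropy at least $-\sum_{j=1}^Nf(P_j)$. Restoring the discarded outcome cannot lower the Shannon entropy, which completes the proof of Result 2.

This establishes the conjecture of Ref. [8] and the numerical formula of Ref. [7] for every $N$.

### The effect of losses

Let $0<c<1$ and $P_*\le\eta/2$. We need two bounds on $\langle|\chi|^{2n}\rangle_s$. Bernoulli's inequality gives

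$$
1-\langle|\chi|^{2n}\rangle_s\le n\kappa\langle u\rangle_s=\frac{\eta}{d^2}\,(1-e^{-sd^2}).
$$

Two applications of Jensen's inequality give

$$
\langle|\chi|^{2n}\rangle_s\ge\big(\mathbb Ee^{-s|Y-Y'|^2}\big)^n\ge e^{-s\eta}.
$$

Thus $1-\langle|\chi|^{2n}\rangle_s\le(\eta/\Delta)(1-e^{-s\Delta})$ for $\Delta=\max\{d^2,\eta\}$. By Eq. (7),

$$
\int_0^\infty(1-e^{-cs})(1-e^{-\Delta s})\frac{ds}{s^2}=\Delta\,g(c/\Delta).
$$

We use this to bound $\Phi(c)-\Phi(0)$, and Eq. (11) then yields

$$
\frac{\Phi(c)}{\eta}\le\ln\Big(d^2+\tfrac{12}{5}\tau\Big)+g(c/\Delta). \tag{16}
$$

Since $g$ is increasing, $\eta\,g(c/\Delta)\le\eta\,g(c/\eta)=h(\eta)$. Equations (4), (6) and (10) now give Result 3(b).

**Weak losses.** Put $K=c\ln(4/c)$ and assume $\tau_j\ge11K$ for all $j$. The quantity $K$ increases with $c$, and $11K>1$ at $c=1/51$. Hence $c/\Delta\le c/\eta<1/50$.

For $0<z\le1/50$ we have

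$$
e^{g(z)}\le1+z\ln(4/z).
$$

Indeed, $g(z)\le x:=z[\ln(e/z)+z]<0.1$, so $e^{g(z)}\le1+x+0.6x^2$. The function $z+0.6z[\ln(e/z)+z]^2$ is increasing on this interval and stays below $0.32$, which is less than $\ln(4/e)$.

Write $b=e^{g(c/\Delta)}-1$. Since $d^2\le\Delta$, $\ln\Delta\le\ell$ and $\tau\le\eta\le\Delta$, it follows that

$$
d^2b\le c\ln(4\Delta/c)\le K+c\ell,\qquad \tau b\le\eta\big(e^{g(c/\eta)}-1\big)\le K .
$$

Using $\frac{17}{5}K\le\frac{17}{55}\tau\le(e-\frac{12}{5})\tau$, we obtain

$$
\Big(d^2+\tfrac{12}{5}\tau\Big)(1+b)\le d^2+c\ell+\tfrac{12}{5}\tau+\tfrac{17}{5}K\le d^2+\ell(\tau+c).
$$

Compare Eq. (16) with Eq. (6) at $y=\tau+c=1-2P$. We see that $(P/\eta)\Phi(c)\le F_{1-P}(Y)$ in every cavity. Equations (4) and (10) give $\mathcal G_\Pi\ge\mathcal H$, proving Result 3(a).

In particular, equal sharing gives $GQD=\eta\ln N$ for all $N\ge3$ and $\eta\ge0.996$. We have not optimized the constants.

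**Equal sharing with even $N$.** Let $P_j=P=\eta/N$. By Eqs. (4) and (10), $\mathcal G_\Pi-\mathcal H$ is at least the average over the cavities of $NF_{1-P}(Y_j)-\Phi_j(c)$. This is one and the same function of $\lambda_j$ for every cavity, so its infimum bounds $\mathcal G_\Pi-\mathcal H$ from below.

Every value of this function is attained by a product measurement. Choose a common $\lambda$, with $\theta_j=0$ in half of the cavities and $\theta_j=\pi$ in the others. Then $\chi_Z=|\chi|^N$, and Eq. (10) is an equality. Therefore, for every $0<\eta\le1$,

$$
\begin{aligned}
GQD=\eta\ln N+\inf_{0<\lambda\le1/2}\Big\{&N\Big[m\ln\frac m\lambda+(1-m)\ln\frac{1-m}{1-\lambda}-f(1-P)\Big]\\
&+f(c)-\mathbb Ef\Big(c+\frac{P\,(M-M')^2}{\lambda(1-\lambda)}\Big)\Big\}.
\end{aligned} \tag{17}
$$

Here $m=\lambda+(1-2\lambda)P$, and $M,M'$ are independent binomial variables with $N/2$ trials and success probability $\lambda$. This is Result 3(c).

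**Strong losses.** For equal sharing and any $N\ge2$, choose $\lambda_j=1/2$ and $\theta_j=0$. Then $Z$ is a sum of $N$ independent terms $\pm\sqrt{\eta/N}$, and $Z^2$ has variance $2\eta^2(1-1/N)$. Expanding Eq. (4), we get

$$
\mathcal G_\Pi-\mathcal H=f(c)-Nf(1-\eta/N)-\mathbb Ef(c+Z^2)=-\frac{N-1}{2N}\,\eta^2+O(\eta^3).
$$

This proves Result 3(d). For three cavities the difference is already negative at $\eta=3/4$, where it equals

$$
f(\tfrac14)-3f(\tfrac34)-\tfrac14f(\tfrac52)-\tfrac34f(\tfrac12)\approx-0.012 .
$$

For each $N\ge3$, the function $GQD-\eta\ln N$ thus vanishes on an interval next to $\eta=1$ and is negative next to $\eta=0$. It cannot be analytic throughout $(0,1)$. In this sense the GQD of a decaying W state must undergo a sudden change.

### The time of maximum GQD in three cavities

Consider the chain of Ref. [6], with hopping $J/2$ between neighbors, a common decay rate $\gamma$, and the excitation initially in the central cavity. With $x=Jt/\sqrt2$,

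$$
P_2=e^{-\gamma t}\cos^2x,\qquad P_1=P_3=\tfrac12e^{-\gamma t}\sin^2x,
$$

$$
\mathcal H(t)=e^{-\gamma t}\big[h(\sin^2x)+\sin^2x\,\ln2\big].
$$

The three probabilities first meet at $t_*=(\sqrt2/J)\arctan\sqrt2$. For $\gamma=0$, Result 1 gives $GQD=\mathcal H(t)$ whenever $\sin^2x\ge1/2$. The global maximum is $\ln3$, and it occurs exactly at the crossings.

For $\gamma>0$, we have $\mathcal H(t)<\mathcal H(t_*)$ at all $t>t_*$. On $[0,t_*]$, the square bracket has its unique maximum at $t_*$. Near that point it equals $\ln3-J^2(t-t_*)^2+O(J^3|t-t_*|^3)$. The maximizer of $\mathcal H$ therefore tends to $t_*$ as $\gamma/J\to0$, and the implicit function theorem gives

$$
t_{\max}=t_*-\frac{\gamma\ln3}{2J^2}+O\Big(\frac{\gamma^2}{J^3}\Big). \tag{18}
$$

For small enough $\gamma/J$, the hypothesis of Result 3(a) holds at $t_{\max}$. Thus $GQD=\mathcal H$ at that time, while $GQD\le\mathcal H$ at all times. Equation (18) consequently locates the global maximum of the GQD itself. Weak losses move this maximum slightly ahead of the crossing.

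## V. Summary and Conclusions

We have proved that the GQD of a pure shared excitation is the Shannon entropy of its excitation probabilities whenever none of them exceeds $1/2$. Population measurements then give the value of the GQD, as well as the position of its maximum. The equal-sharing rule observed in Ref. [6] holds for single-excitation pure states in networks of any size. For the relative entropy of discord, the formula holds for all generalized W states.

With losses, the formula remains exact in an explicit range that does not shrink with $N$ at equal sharing. It fails when the losses are strong. For even $N$ and equal sharing, Eq. (17) covers every value of the loss.

Some cases remain open. For pure states with $N\ge3$ and $P_*>1/2$, we have determined $D_{\rm rel}$, but for the GQD we have only the upper bound (2). We have not located the exact loss at which the excitation basis stops being optimal. Our results concern projective measurements, as in the definitions of both discords, and they do not cover the initial states with several excitations that were also considered in Ref. [6].
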